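# Exact conditions for superradiant stability of Kerr–Newman black holes under a charged massive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the exponentially growing modes of a charged massive scalar with fixed azimuthal number on Kerr–Newman black holes. For extremal black holes the count is obtained in closed form. It gives an explicit necessary and sufficient condition for superradiant stability at every scalar mass and charge. For non-extremal black holes the count is zero, infinite, or a finite sum of node numbers, each of which differs from an explicit action integral by less than 2.12. We also prove that $qQ\ge\mu M$ implies stability whenever the critical frequency is non-negative, with no restriction on $r_-/r_+$.

## 1. Introduction

A Kerr–Newman (KN) black hole amplifies scalar waves with $0<\omega<\omega_c=m\Omega_H+q\Phi_H$. A scalar mass $\mu$ can confine these waves and make them grow exponentially. Furuhashi and Nambu [1] found such modes for $qQ<\mu M$, and the unstable region was explored further in [2].

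The analytic stability conditions proposed for KN black holes rest on the shape of a potential at real frequency. Xu et al. [3] found no trapping well when $qQ>\mu M$ and $r_-/r_+\le1/3$, and Lin et al. [4] gave conditions of this type for extremal black holes. Myung [5] used the tortoise coordinate and a far-region wave function to propose the stability condition

$$\frac{M\mu^2-qQ\omega}{\sqrt{\mu^2-\omega^2}}<\frac12+\sqrt{\frac14+\lambda_{lm}+Q^2(\mu^2-q^2)} .\tag{1}$$

This condition contains the unknown frequency and comes from an approximate equation. We will see that it does not exclude growing modes.

More is known about stationary clouds, which have $\omega=\omega_c$. Hod obtained their spectrum on extremal and near-extremal black holes [6] and bounded their mass on Kerr [7]. Shlapentokh-Rothman [8] proved that clouds on non-extremal Kerr continue into growing modes at nearby masses. Recently Chen [9] determined when Kerr clouds with $\mu\ge\sqrt2\,m\Omega_H$ exist. These results are local in the spectrum, and they do not decide stability for given parameters.

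In this work we treat the whole upper half of the frequency plane, for all $a^2+Q^2\le M^2$. We replace (1) by a condition on the parameters alone, which is sufficient for every KN black hole and is also necessary at extremality. We also find the number of growing modes. Stability always means the absence of exponentially growing modes with the given $m$.

## 2. Scalar modes on the KN background

Let $\Delta=(r-r_+)(r-r_-)$ with $r_\pm=M\pm\sqrt{M^2-a^2-Q^2}$, and put $Z=qQ$. We take $\mu>0$. For $\Phi=e^{-i\omega t+im\phi}S(\theta)R(r)$, the equation $(\nabla-iqA)^2\Phi=\mu^2\Phi$ separates into

$$\mathcal A(\omega)S\equiv-\frac{(\sin\theta\,S_\theta)_\theta}{\sin\theta}+\Big[\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2+a^2\mu^2\cos^2\theta\Big]S=\Lambda S,\tag{2}$$

$$(\Delta R')'+GR=0,\qquad G=\frac{K^2}\Delta-\mu^2r^2-\Lambda,\qquad K=\omega(r^2+a^2)-am-Zr .\tag{3}$$

The constant in (1) is $\lambda_{lm}=\Lambda-a^2\mu^2+2am\omega$. For real $\omega$ the eigenvalues $\Lambda_l$, $l\ge|m|$, are simple and increase with $l$. The potential in (2) gives

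$$\Lambda_l\ge\max(0,\,m^2-2am\omega),\qquad \Lambda_l\ge(m-a\omega)^2\ \text{ if }|\omega|\le\mu .\tag{4}$$

The critical frequency is $\omega_c=(am+Zr_+)/(r_+^2+a^2)$. Complex conjugation sends $(\omega,m,Z)$ to $(-\bar\omega,-m,-Z)$, so **we assume $\omega_c\ge0$** without loss of generality. We write

$$x=r-r_+,\quad y=r-r_-,\quad d=r_+-r_-,\quad \xi=x/y,$$

$$k=2M\omega-Z,\quad g=\omega k-M\mu^2,\quad \kappa=\sqrt{\mu^2-\omega^2},\quad \nu=g/\kappa ,$$

with $\operatorname{Re}\kappa>0$ for $\operatorname{Im}\omega>0$. Then $K=\omega\Delta+kx+K_+$, where $K_+=(r_+^2+a^2)(\omega-\omega_c)$.

We use two other forms of (3). The function $\Psi=\sqrt\Delta R$ obeys

$$\Psi''=\big[\kappa^2-2g/r+O(r^{-2})\big]\Psi\tag{5}$$

for large complex $r$. With $s=\log x$ and a dot for $d/ds$, the function $\varphi=\sqrt y\,R$ obeys $\ddot\varphi+F\varphi=0$, where

$$F=\xi\Big(G-\frac12+\frac\xi4\Big)=-\kappa^2x^2+2gx\xi+\Big(k\xi+\frac{K_+}y\Big)^2+\frac{\xi^2}4-\Big(\Lambda+\mu^2r_+^2+\frac12-2\omega K_+\Big)\xi .\tag{6}$$

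A *growing mode* has $\operatorname{Im}\omega>0$, is a multiple of the ingoing solution $R_H\sim\exp(-i\int K\,dr/\Delta)$ at the horizon, and has $\Psi\sim r^\nu e^{-\kappa r}$ at infinity. For real $\omega$ the flux $\mathcal J=\Delta\operatorname{Im}(\bar RR')$ is constant, and

$$\mathcal J[R_H]=-K_+\lim_{r\to r_+}|R_H|^2 .\tag{7}$$

To define multiplicities, let $w=(r^2+a^2)^2/\Delta-a^2\sin^2\theta$ and $\mathcal H=L^2(w\sin\theta\,dr\,d\theta)$. Completing the square in $\omega$ gives

$$\mathcal L(\omega)\equiv\frac1w\Big[-\partial_r\Delta\partial_r-\frac{K^2}\Delta+\mu^2r^2+\mathcal A(\omega)\Big]=H-(\omega-V)^2,\qquad wV=\frac{(r^2+a^2)(am+Zr)}\Delta-am .\tag{8}$$

The function $V$ is bounded. The potential of $H$ is the maximum over real $\omega$ of that of $\mathcal L(\omega)$. It is non-negative, as one sees by choosing $\omega$ so that $K=0$. We take the Friedrichs realization of $H\ge0$.

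The root vectors of $\mathcal A(\omega)$ and its adjoint are complete, by Keldysh's theorem for a bounded perturbation of the Legendre operator [10]. Projecting on them shows that the eigenvalues of $\mathcal L$ in the upper half-plane are exactly the frequencies of growing modes. Let $N$ be their number, with algebraic multiplicity. For a normalized eigenfunction, the imaginary and real parts of $\langle\mathcal L(\omega)\rangle=0$ give

$$\operatorname{Re}\omega=\langle V\rangle,\qquad|\omega|^2\le\langle V^2\rangle .\tag{9}$$

When $\mu>\omega_c$, we evaluate $k,\kappa,\nu,\Lambda_l$ and $F$ at $\omega=\omega_c$ and define

$$\beta_l^2=\frac14+\Lambda_l+\mu^2r_+^2-k^2+\kappa d,\qquad I_l=\frac1\pi\int_0^\infty\sqrt{\max(F,0)}\;\frac{dx}x .\tag{10}$$

We take $\beta_l\ge0$ when $\beta_l^2\ge0$. Let $n_l$ be the number of zeros in $r>r_+$ of the solution of (3) at $\omega_c$ that is principal at the horizon. For $d>0$ this is the regular solution. We set $n_l=\infty$ if the solutions oscillate at the horizon.

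**Theorem.** *Let $a^2+Q^2\le M^2$, $\mu>0$ and $\omega_c\ge0$.*

*(i) If $qQ\ge M\min(\mu,\omega_c)$, then $N=0$.*

*(ii) If $\mu\le\omega_c$ and $qQ<M\mu$, then $N=\infty$.*

*(iii) If $\mu>\omega_c$ and the black hole is extremal, then $N=\infty$ when $\beta_{|m|}^2<0$. Otherwise*

$$N=\sum_{l\ge|m|}\max\Big(0,\Big\lceil\nu-\frac12-\beta_l\Big\rceil\Big).\tag{11}$$

*(iv) If $\mu>\omega_c$ and the black hole is non-extremal, then $N=\sum_ln_l<\infty$, and*

$$|n_l-I_l|\le2+\frac{\log2}{2\pi}<2.12 .\tag{12}$$

*Moreover $n_l=0$ if $I_l=0$, or if $\beta_l^2\ge0$ and $\nu\le\frac12+\beta_l$. If $b=\beta_l-\frac12>0$ and $\nu>\frac12+\beta_l+\kappa d\,(b^2+k^2)/b$, then $n_l\ge1$.*

The proof occupies Sections 3 and 4.

## 3. Superradiance analysis at the critical frequency

Put $h=\mathcal L(\omega_c)$ and $B=\omega_c-V$, so that

$$\mathcal L(\omega_c+z)=h-2zB-z^2 .$$

The quadratic form of $h$ is the sum over $l$ of the forms $\int(\Delta|R'|^2-G|R|^2)\,dr$. By Sturm's oscillation theorem, the negative spectral subspace of $h$ has dimension $n=\sum_ln_l$.

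**Lemma 1.** *Let $\mu\ge\omega_c$. If $Z\ge M\omega_c$, then $G\le0$ at $\omega_c$ for every $l$, so $h\ge0$. If $Z<M\omega_c$, then $B>0$ throughout the exterior.*

*Proof.* Let $\sigma=r_+\omega_c-Z$. At $\omega_c$ we have $K=x(\omega_cr+\sigma)$ and $r_+\sigma=a(m-a\omega_c)$. Hence $\Lambda_l\ge\sigma^2$ by (4).

Suppose $Z\ge M\omega_c$, that is, $\sigma\le\omega_cd/2$. If $\sigma\le0$, then $K^2/\Delta\le\omega_c^2r^2+\sigma^2$. If $\sigma>0$, then $\xi\le(r-d/2)/(r+d/2)$ gives $K^2/\Delta\le\omega_c^2r^2$. In both cases $G\le0$.

If $Z<M\omega_c$, then $\sigma>0$, and $wB=(r^2+a^2)K/\Delta+r_+\sigma+a^2\omega_c\cos^2\theta>0$. ∎

The next lemma is an index theorem of the kind known from Pontryagin space theory [11]. We give a direct proof because $z=0$ lies in the continuous spectrum.

**Lemma 2.** *If $n=0$, then $N=0$. If $n<\infty$ and $B>0$, then $N=n$.*

*Proof.* Write $h=|h|-TT^*$, where $T$ maps $\mathbb C^n$ onto the negative subspace $E$ and $TT^*=2|h|$ on $E$. Let $\mathcal L_0(z)=|h|-2zB-z^2$. For $\operatorname{Im}z>0$,

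$$-\operatorname{Im}\frac{\langle u,\mathcal L_0(z)u\rangle}z=\frac{\operatorname{Im}z}{|z|^2}\,\mathcal E(u),\qquad\mathcal E(u)=\langle u,|h|u\rangle+|z|^2\|u\|^2 .$$

This identity and its adjoint show that $\mathcal L_0(z)$ is invertible, with $\|z\mathcal L_0^{-1}\|\le1/\operatorname{Im}z$. This settles the case $n=0$.

In general, the eigenvalues of $\mathcal L$, with multiplicity, are the zeros of $\det(z-\Sigma(z))$, where $\Sigma=zT^*\mathcal L_0^{-1}T$. For $f\in\mathbb C^n$ and $u=\mathcal L_0^{-1}Tf$, the identity gives

$$\operatorname{Im}\langle f,\Sigma f\rangle=\mathcal E(u)\operatorname{Im}z .\tag{13}$$

Fix $\epsilon>0$. For $0\le\tau\le1$, the zeros of $\det(z-i\epsilon-\tau\Sigma)$ satisfy $\operatorname{Im}z\ge\epsilon$ and $|z-i\epsilon|\le\|T\|^2/\epsilon$. There are $n$ of them at $\tau=0$, and therefore also at $\tau=1$.

At a zero for $\tau=1$, choose a unit null vector $f$. Then (13) gives $\mathcal E(u)\le1$, so $|z-i\epsilon|=|zT^*u|\le\|T\|$. By Hurwitz's theorem, it remains to show that these zeros stay away from the real axis as $\epsilon\to0$.

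Suppose that $z_j\to z_0\in\mathbb R$. Along a subsequence, $f_j\to f$ and $v_j=z_ju_j$ converges weakly to some $v$. We have

$$|h|u_j-2Bv_j-z_jv_j=Tf_j .\tag{14}$$

If $z_0\ne0$, then $u=v/z_0$ satisfies $T^*u=f\neq0$ and $\mathcal L(\omega_c+z_0)u=0$. This is impossible. For real $\omega\ne\omega_c$, every nonzero radial solution oscillates without decay at the horizon, so it is not square integrable with weight $w$.

If $z_0=0$, then $\||h|^{1/2}v_j\|\le|z_j|\to0$, so $v\in\ker h$. Pairing (14) with $v$ gives $\langle v,Bv\rangle=0$ in the limit, and hence $v=0$. Now pair (14) with the vector $u_0\in E$ for which $T^*u_0=f$. This gives

$$1=\lim_j\langle u_0,|h|u_j\rangle\le\langle u_0,|h|u_0\rangle^{1/2}=2^{-1/2},$$

which is a contradiction. ∎

The two lemmas prove (i) for $\mu\ge\omega_c$. They also show that $N=\sum_ln_l$ whenever $\mu>\omega_c$ and the sum is finite. We now evaluate $n_l$.

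**Extremal black holes.** For $d=0$, Eq. (6) gives $F=-\kappa^2x^2+2\kappa\nu x-\beta_l^2$. If $\beta_l^2\ge0$, the principal solution is the one used for clouds in [6],

$$\varphi=x^{\beta_l}e^{-\kappa x}\,{}_1F_1\big(\tfrac12+\beta_l-\nu,\,1+2\beta_l,\,2\kappa x\big).$$

For $c>0$, the function ${}_1F_1(A,c,\cdot)$ has $\max(0,\lceil-A\rceil)$ positive zeros [12, §13.9]. Since $\beta_l\to\infty$ with $l$, this proves (11). The case $\beta_l^2<0$ is treated in Section 4.1.

**Non-extremal black holes.** Let $\beta_l^2\ge0$, $b=\beta_l-\frac12$ and $f=y^be^{-\kappa x}$. This is the prefactor in Jaffé's expansion for the two-centre problem. Substitution gives

$$(\Delta f')'+Gf=\Big[2\kappa\big(\nu-\tfrac12-\beta_l\big)x-\frac{(b^2+k^2)d}y\Big]f .\tag{15}$$

If $\nu\le\frac12+\beta_l$, then $f$ is a positive supersolution, so $n_l=0$. If $b>0$, integrating $(xf^2)'$ and $(f^2)'$ gives

$$2\kappa\int xf^2dr\ge\int f^2dr,\qquad b\int \frac{f^2}{y}dr\le\kappa\int f^2dr .$$

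With (15), these make the radial form negative on $f$ under the last condition in (iv). Thus $n_l\ge1$ in that case.

We turn to (12). The function

$$F/\xi=-\kappa^2xy+2gx+(k^2+\tfrac14)\xi-(\Lambda_l+\mu^2r_+^2+\tfrac12)$$

is concave for $x\ge0$ and negative at both ends. If $I_l=0$, then $F\le0$ and $n_l=0$. This happens for all large $l$, so $\sum_ln_l$ is finite.

Otherwise $F>0$ exactly on an interval $(x_1,x_2)$. The cubic $yF/\xi$ is negative at $x=0$ and positive as $x\to-\infty$, so its third root $-x_3$ is negative. Thus

$$F=(x+x_3)e^P,\qquad P=\log\frac{\kappa^2x(x-x_1)(x_2-x)}{y^2}.$$

With $\varsigma=x/(x_2-x)$, we find on $(x_1,x_2)$

$$\dot P=1-2\xi+\frac x{x-x_1}-\varsigma\ge-\varsigma,\qquad\ddot P=-2\xi(1-\xi)-\frac{xx_1}{(x-x_1)^2}-\varsigma(1+\varsigma)\le-\varsigma .$$

Hence $\ddot P\le\min(0,\dot P)$.

Split the interval at $x_3$, into at most two pieces. Set $4\gamma=\dot P$ for $x<x_3$ and $4\gamma=\dot P+1$ for $x>x_3$. Then $\dot F/F=4\gamma+\varepsilon$, where $\varepsilon=x/(x+x_3)$ on the first piece and $\varepsilon=-x_3/(x+x_3)$ on the second. In particular, $|\varepsilon|\le\frac12$ and $\int|\varepsilon|\,ds\le2\log2$.

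On each piece define continuous angles by

$$\sqrt F\cot\theta_1=\dot\varphi/\varphi+\gamma,\qquad\sqrt F\tan\theta_2=F\varphi/\dot\varphi+\gamma .$$

The first is a variant of the shifted Prüfer angle of Brau and Calogero [13]. Differentiation gives

$$\dot\theta_1=\sqrt F+\frac\varepsilon4\sin2\theta_1+\frac{\gamma^2-\dot\gamma}{\sqrt F}\sin^2\theta_1,\qquad\dot\theta_2=\sqrt F+\frac\varepsilon4\sin2\theta_2-\frac{3\gamma^2+\varepsilon\gamma-\dot\gamma}{\sqrt F}\cos^2\theta_2 .$$

The first numerator is non-negative because $\dot\gamma\le0$. The second is also non-negative:

- For $x<x_3$, we have $\varepsilon\gamma\ge\min(0,\gamma)\ge\dot\gamma$.
- For $x>x_3$, the quantity $3\gamma^2+\varepsilon\gamma$ is at least $-1/48$, and it is negative only if $0<\gamma<1/6$. In that case $\dot P<-1/3$, so $-\dot\gamma>1/12$.

On each piece, therefore, $\varphi$ has at least $\frac1\pi\int(\sqrt F-|\varepsilon|/4)\,ds-1$ zeros, and $\dot\varphi$ has at most $\frac1\pi\int(\sqrt F+|\varepsilon|/4)\,ds+1$ zeros.

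The regular solution has $\varphi,\dot\varphi>0$ for $0<x\le x_1$. Each of its zeros is preceded by its own local maximum of $|\varphi|$, which must lie in $(x_1,x_2)$. So $n_l$ is at most the number of zeros of $\dot\varphi$ in that interval. Adding the bounds over the pieces proves (12) and completes (iv).

## 4. Scalar waves in the near-horizon and far regions

### 4.1 The extremal throat

Let $d=0$ and $M=1$, and let $\omega\to\omega_c$ along the analytic branch $\Lambda_l(\omega)$. With $\eta=-2iK_+$, Eq. (6) becomes

$$\ddot\varphi=\Big[\beta^2+(\kappa^2x^2-2gx)+\Big(\frac{\eta^2}{4x^2}-\frac{ik\eta}x\Big)\Big]\varphi,\qquad\beta^2=\tfrac14+\Lambda+\mu^2-k^2-2\omega K_+ .\tag{16}$$

Here $\beta^2=\beta_l^2+O(\eta)$, and $\operatorname{Im}\omega>0$ means $\operatorname{Re}\eta>0$. Matching of near and far solutions is familiar in this problem [14]. We need it with an error estimate.

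If one of the two parentheses in (16) is dropped, the required solution is $f_\lambda(\zeta)=\zeta^{-1/2}W_{\lambda,\beta}(\zeta)$, where $W$ is Whittaker's function. We have $(\lambda,\zeta)=(\nu,2\kappa x)$ in the far region and $(\lambda,\zeta)=(ik,\eta/x)$ in the near region.

Define the envelope $E_\lambda=|\zeta|^{-|\operatorname{Re}\beta|}$ for $|\zeta|\le1$ and $E_\lambda=|\zeta^{\lambda-1/2}e^{-\zeta/2}|$ for $|\zeta|>1$. Variation of constants from $|\zeta|=\infty$ gives a Volterra equation for the exact solution. If $\beta_l\neq0$, the asymptotics of Whittaker functions [12, §13.14] show that its kernel, weighted by $E_\lambda$, is uniformly bounded. In the far region this uses $\mu>\omega_c$. In the near region it holds for all $\operatorname{Re}\eta\ge0$, since then $\operatorname{Re}(ik)\le0$. Consequently, restoring a dropped term of small $L^1(ds)$ norm $\epsilon$ changes $f_\lambda$ and $\dot f_\lambda$ by $O(\epsilon)E_\lambda$ on $|\zeta|\le1$.

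Now let $\mu>\omega_c$ and $\beta_l=i\delta$ with $\delta>0$. We match at $x=|\eta|^{1/2}$. In both regions $\epsilon=O(|\eta|^{1/2})$, and at the matching point $\zeta^{\pm\beta}=\zeta^{\pm i\delta}(1+o(1))$. Up to $o(1)$, the two exact solutions and their $s$-derivatives there are those of

$$c_+(\lambda)\zeta^{-i\delta}+c_-(\lambda)\zeta^{i\delta},\qquad c_\pm(\lambda)=\frac{\Gamma(\pm2i\delta)}{\Gamma(\frac12\pm i\delta-\lambda)} .$$

Their Wronskian is analytic in $\omega$, and it vanishes when

$$(2\kappa\eta)^{2i\delta}=\frac{c_+(\nu)c_+(ik)}{c_-(\nu)c_-(ik)}+o(1),$$

with $\kappa,\nu,k$ evaluated at $\omega_c$. The constant on the right has modulus $[\cosh\pi(k-\delta)/\cosh\pi(k+\delta)]^{1/2}$. The roots of the leading equation therefore lie on the ray

$$\arg\eta=\vartheta\equiv\frac1{4\delta}\log\frac{\cosh\pi(k+\delta)}{\cosh\pi(k-\delta)} .$$

Since $G(r_+)=\frac14-\beta_l^2>0$ at $\omega_c$, Lemma 1 forces $Z<M\omega_c$, so $k>0$. Together with $|(\log\cosh)'|<1$, this gives $0<\vartheta<\pi/2$. Rouché's theorem in the variable $\log\eta$ now yields a growing mode for every large integer $j$, with

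$$\omega_j-\omega_c=iC\,e^{i\vartheta}e^{-\pi j/\delta}(1+o(1)),\qquad C>0 .\tag{17}$$

This completes (iii).

We also need the near-region estimate when $\mu=\omega_c$ and $l$ is so large that $\beta_l>0$. At a fixed small $x$ it gives $\dot\varphi_H/\varphi_H=\beta_l+O(x)+o(1)$ as $\omega\to\omega_c$ in the closed upper half-plane. Hence $R_H$, suitably normalized, converges to the real principal solution.

### 4.2 Absence of radiating real modes

For real $\omega>\mu$, put $p=\sqrt{\omega^2-\mu^2}$ and call $\Psi\sim r^{ig/p}e^{ipr}$ outgoing. For $\omega=\mu$ and $g>0$, the outgoing solution is $\Psi\sim r^{1/4}e^{2i\sqrt{2gr}}$. Both asymptotic forms hold on $0\le\arg r\le\pi$ [15, Ch. 7].

Real modes of massless fields are usually excluded by Whiting's transformation [16], which covers only part of the frequency range for charged fields [17]. We use the complex $r$-plane instead.

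**Lemma 3.** *Let $\omega<\omega_c$. Assume either $\omega>\mu$ and $d>0$, or $\omega=\mu$ and $g>0$. Then $R_H$ is not outgoing.*

*Proof.* Suppose it is, and continue it through the upper half $r$-plane. Let $\mathcal J_1,\mathcal J_2,\mathcal J_3$ be its fluxes on $r>r_+$, on $r_-<r<r_+$ and on $r<r_-$. By (7), $\mathcal J_1>0$. For $d>0$, put $\alpha=-K_+/d>0$. Since $R_H\sim x^{i\alpha}$, we have $\mathcal J_2=e^{-2\pi\alpha}\mathcal J_1>0$.

*Case 1: $g\ge0$.* Then $k>0$. For $d>0$ we have $R_H\sim c_1y^{-i\alpha'}+c_2y^{i\alpha'}$ at $r_-$, with $\alpha'=\alpha+k$. Thus $\mathcal J_2=\alpha'd\,(|c_1|^2-|c_2|^2)$, and

$$\mathcal J_3=\alpha'd\,\big(|c_1|^2e^{2\pi\alpha'}-|c_2|^2e^{-2\pi\alpha'}\big)\ge e^{2\pi\alpha'}\mathcal J_2=e^{2\pi k}\mathcal J_1 .$$

For $d=0$, the form $R_H\sim x^{-ik}e^{iK_+/x}$ holds on $0\le\arg x\le\pi$ and gives $\mathcal J_3=e^{2\pi k}\mathcal J_1$. In either case $\mathcal J_3>\mathcal J_1$. But the behaviour at infinity gives $\mathcal J_3=e^{-2\pi g/p}\mathcal J_1$ if $\omega>\mu$, and $\mathcal J_3=0$ if $\omega=\mu$. This is a contradiction.

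In the remaining cases $g<0$, $\omega>\mu$ and $d>0$. Put $K_0=K_+-kd/2$. The definition of $K$ gives

$$-am=K_0+\omega Q^2-kM .\tag{18}$$

*Case 2: $k\ge0$, or $K_0>0$.* On the line $r=M+iv$, $v\ge0$, let $D=-\Delta=v^2+d^2/4$. Equation (3) reads $(DR_v)_v+GR=0$, and $R$ decays exponentially. Multiplying by $\bar R$ and integrating gives

$$-\mathcal J_2=\int_0^\infty\big(D|R_v|^2-\operatorname{Re}G\,|R|^2\big)dv,$$

where

$$-\operatorname{Re}G=\omega^2D-\mu^2v^2+\frac{K_0^2-k^2v^2}D+\mu^2M^2+\Lambda-2\omega K_0\ \ge\ \mu^2M^2+\Lambda-k^2-2\omega K_0 .$$

If $k\ge0$, then $K_0<0$, and $g<0$ gives $k<\mu M$. If $k<0<K_0$, then (18) gives $-am\ge\max(K_0,|k|M)$, so $\Lambda\ge k^2+2\omega K_0$ by (4). In both situations $\operatorname{Re}G\le0$, which contradicts $\mathcal J_2>0$.

*Case 3: $k<0$ and $K_0\le0$.* Then $|k|\le2\alpha$. On the line $x=iv$, the quantity $\operatorname{Im}(\bar\varphi\,v\varphi_v)$ has a positive limit at $v=0$ and tends to zero at infinity. Hence

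$$\int_0^\infty\operatorname{Im}F\,|\varphi|^2\,\frac{dv}v>0 .$$

On this line $\xi=\xi_1+i\xi_2$ with $0<\xi_1<1$ and $\xi_2>0$. Since $K_+/y=-\alpha(1-\xi)$ and $g<0$, Eq. (6) gives

$$\operatorname{Im}F\le-\xi_2\Big[\Lambda+2(\alpha-|k|)\big(\alpha(1-\xi_1)+|k|\xi_1\big)\Big].$$

The bracket is non-negative if $\alpha\ge|k|$. If $\alpha<|k|$, then (18) and $r_+r_-\ge a^2$ give

$$-am\ge(|k|-\alpha)r_++\alpha r_-\ge2|a|\sqrt{\alpha(|k|-\alpha)},$$

and in particular $am<0$. By (4), $\Lambda\ge m^2\ge4\alpha(|k|-\alpha)\ge2|k|(|k|-\alpha)$, so the bracket is again non-negative. Thus $\operatorname{Im}F\le0$, a contradiction. ∎

### 4.3 Light scalars

We use one elementary fact. If $\Psi_{vv}=U\Psi$ with $\operatorname{Re}U\ge0$ on $v\ge v_0$, then $|\Psi|^2$ is convex. Every bounded solution therefore obeys

$$|\Psi(v)|\le|\Psi(v_0)| .\tag{19}$$

It follows that the bounded solution with $\Psi(v_0)=1$ is unique. By compactness, it is continuous under locally uniform convergence of $U$.

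**Proof of (ii).** At $\omega=\mu$ we have $g=g_0\equiv\mu(M\mu-Z)>0$. Fix a large $l$, and take $\omega$ near $\mu$ with $\operatorname{Re}\kappa^2\ge0$. By (5), the fact above applies on the negative axis $r=-v$.

Let $\chi$ be the normalized bounded solution there. Let $\chi_+$ and $\chi_-$ be its continuations to $r>r_+$ through the upper and lower half-planes. They converge as $\omega\to\mu$. At $\omega=\mu$ we have $\chi\propto v^{1/4}e^{-2\sqrt{2g_0v}}(1+o(1))$, so $\chi_+$ is outgoing. For real $\omega\le\mu$ near $\mu$, therefore, $\chi_-=\bar\chi_+$ and $\chi_+$ has positive flux. In particular $\chi_\pm$ are independent near $\mu$.

For $\kappa\ne0$, the form $\chi\sim c\,(-r)^{-\nu}e^{\kappa r}$ holds on $|\arg(-\kappa r)|<3\pi/2$ [15, Ch. 7]. Hence $\chi_\pm\sim c\,e^{\pm i\pi\nu}r^{-\nu}e^{\kappa r}$ on the positive axis, and $\chi_+-e^{2\pi i\nu}\chi_-$ is exactly the decaying solution. Writing $\Psi_H\propto\chi_+-\mathcal S(\omega)\chi_-$, we obtain the exact mode condition

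$$e^{2\pi i\nu}=\mathcal S(\omega).\tag{20}$$

For real $\omega<\mu$ the flux (7) is positive, so $|\mathcal S|<1$. As $\omega\to\mu$ in the closed upper half-plane, $\mathcal S$ has a limit $\mathcal S_0$ with $0<|\mathcal S_0|\le1$. For $\mu<\omega_c$ this follows from Lemma 3. For $\mu=\omega_c$ the limit of $\Psi_H$ is real (by Section 4.1 if $d=0$), so $|\mathcal S_0|=1$.

The frequency $\omega=\mu-g_0^2/(2\mu\nu^2)+\dots$ is an analytic function of $\nu^{-2}$ with real coefficients. For large integers $j$, consider the rectangle

$$\Big|\operatorname{Re}\nu-j-\frac{\arg\mathcal S_0}{2\pi}\Big|\le\frac12,\qquad0\le\operatorname{Im}\nu\le\frac1{2\pi}\log\frac4{|\mathcal S_0|}.$$

Its interior corresponds to $\operatorname{Im}\omega>0$. Deform $\mathcal S$ linearly to the constant $\mathcal S_0/2$. No root of (20) meets the boundary, because $e^{2\pi i\nu}$ has modulus $1$ on the bottom, has modulus $|\mathcal S_0|/4$ on the top, and is a negative multiple of $\mathcal S_0$ on the sides. The deformed equation has one root inside, so (20) has one too. Thus $N=\infty$. ∎

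**Proof of (i) for $\mu<\omega_c$.** First let $d>0$ and $Z>M\mu$. Replace $(\mu,Z)$ by $(\mu+\tau,Z+M\tau)$. The critical frequency grows at the rate $Mr_+/(r_+^2+a^2)<1$, so $\mu=\omega_c$ at some $\tau=\tau_1$. At that point $N=0$ by Section 3.

Along this path $V>0$. For $am\ge0$ this follows from (8) and $\Delta<r^2+a^2$, and for $am<0$ it follows from $am+Zr>0$. By (9), all growing modes lie in a fixed bounded part of the first quadrant.

On bounded sets of frequencies, $\mathcal A(\omega)$ is a uniformly bounded perturbation of the Legendre operator. So for every large integer $L$ it has no eigenvalue on the circle $|\Lambda|=L^2$. Take the Wronskian of the ingoing and decaying solutions, and form its product over the eigenvalues inside this circle. The product is analytic in $\omega$ and continuous in $\tau$. Its number of zeros can change only if zeros $\omega_j$ approach a real $\omega_0\ge0$.

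Suppose they do. Along a subsequence the parameters and the angular eigenvalues converge, and so do the Frobenius solutions $R_H$. The limit decays at infinity if $\omega_0<\mu$, and it is outgoing if $\omega_0>\mu$.

If $\omega_0=\mu$, then $g<0$ in the limit. On the ray $r=ve^{i\pi/4}$, Eq. (5) has the coefficient

$$U=i\kappa^2-2ge^{i\pi/4}/v+O(v^{-2}).$$

Since $\operatorname{Re}(i\kappa^2)=\operatorname{Im}\omega_j^2\ge0$, we have $\operatorname{Re}U\ge0$ beyond a fixed $v_0$. The modes decay on this ray, so by (19) their limit is bounded on it. The limit is therefore the solution asymptotic to a multiple of $r^{1/4}e^{-2\sqrt{2|g|r}}$, which decays on the real axis.

Comparing the flux at infinity with (7) leaves two possibilities. One is $\mu<\omega_0<\omega_c$, which Lemma 3 excludes. The other is $\omega_0=\omega_c=\mu$. In that case $G\le0$ by Lemma 1, so the regular solution cannot decay. The number of zeros is therefore constant along the path for every $L$, and $N=0$.

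The cases $Z=M\mu$ and $d=0$ are limits of the one just treated, reached by increasing $Z$ and decreasing $|Q|$ slightly. For $\operatorname{Im}\omega>0$, the normalized ingoing solution is continuous in the parameters even at $d=0$. Indeed, in the variable $\int dr/\Delta$ the coefficient $-\Delta G$ tends uniformly to $-K_+^2\notin(-\infty,0]$ at the horizon, and exponential dichotomies persist under uniformly small perturbations [18]. By Hurwitz's theorem, a growing mode in a limiting case would persist at the nearby parameters, where there is none. ∎

## 5. Discussions

For $\mu\le\omega_c$, every KN black hole is superradiantly stable if and only if $qQ\ge\mu M$. The restriction $r_-/r_+\le1/3$ of [3] is thus unnecessary, and the boundary found approximately in [1] is exact. This statement concerns $\omega_c\ge0$. For a sector with $\omega_c<0$, one must first reverse the signs of $m$ and $qQ$.

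For $\mu>\omega_c$, the replacement for (1) is

$$\beta_{|m|}^2\ge0\qquad\text{and}\qquad\frac{M(2\omega_c^2-\mu^2)-qQ\omega_c}{\sqrt{\mu^2-\omega_c^2}}\le\frac12+\beta_{|m|}.\tag{21}$$

It is sufficient for all KN black holes, and it is necessary and sufficient for extremal ones. At extremality, equality in the second relation is Hod's condition for the fundamental cloud [6].

As an example, take extremal Kerr with $M=a=1$ and $m\ge1$, so that $\omega_c=m/2$. The Rayleigh quotient of $\sin^m\theta$, as in [9], gives

$$0\le\beta_m^2-\Big(\mu^2-\frac34m^2+m+\frac14\Big)\le\frac{\kappa^2}{2m+3}.$$

For $m\ge5$ we have $\beta_m^2<0$ at $\mu^2=m^2/2$, and $\nu<0$ for all larger masses. Since $\beta_m^2$ increases with $\mu$, the number $N$ drops directly from infinity to zero at the root $\mu_*$ of $\beta_m^2=0$, where

$$\frac34m^2-\frac54m-\frac14\le\mu_*^2\le\frac34m^2-m-\frac14 .$$

Thus the exact instability threshold satisfies $\mu_*/m\Omega_H\to\sqrt3$, which is the extremal value of the cloud bound in [7]. The inequality $\beta_m^2<0$ is also the one that Chen [9] found for the existence of clouds with $\mu\ge\sqrt2\,m\Omega_H$ at some non-extremal spin.

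The same example shows that (1) is not a stability condition. For $l=m=5$, $\mu^2=25/2$ and $\omega=5/2$, its left side equals $5$, while its right side is at least $\frac12+\sqrt{24}$. Hence (1), $\omega<\omega_c$ and $\omega<\mu$ all hold at the real parts of infinitely many of the growing modes (17). The derivation of (1) replaces $r_*$ by $r$, which shifts the Coulomb coefficient $g$ by $2M\kappa^2$, and it does not account for the near-horizon throat.

Two limitations remain. For non-extremal black holes with $\mu>\omega_c$ and $qQ<M\omega_c$, the exact criterion is $n_{|m|}=0$, and our closed formulas decide it only outside the window left in (iv). Also, we have treated mode stability only, and we make no claim about boundedness or decay of general solutions.
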